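\documentclass{amsart}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\nor}{\operatorname{nor}}
\allowdisplaybreaks

\title[Non-rectifiable sets of directions]{Non-rectifiable sets of directions of segments on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The directions of the $r$-dimensional balls on the boundary of a convex body in $\R^d$, $1\le r\le d-2$, form a set of $\sigma$-finite $r(d-r-1)$-dimensional measure (Ewald, Larman and Rogers, 1970). For segments in $\R^3$, McMinn (1960) covered this set by countably many Lipschitz curves. We show that a covering by countably many Lipschitz images of dimension $r(d-r-1)$ exists for all convex bodies if and only if $r\ge 2$ or $d=3$. Thus McMinn's theorem on segments fails in every dimension $d\ge4$, and it fails for bodies of class $C^\infty$. For balls which do not lie in a facet, we lower the exponent to $r(d-r-2)+1$, which is best possible.

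We also obtain a compact WDC set in $\R^3$ whose unit normal bundle is not countably rectifiable in the sense of Federer. In this sense, a question of Pokorn\'y and Rataj has a negative answer.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Many arguments in the integral geometry of convex bodies rest on the fact that flat pieces of the boundary occur in few directions only. For a convex body $K\subset\R^d$ with interior points and $r\in\{1,\dots,d-2\}$, let $D_r(K)$ be the set of all $r$-dimensional linear subspaces which are parallel to an $r$-dimensional ball in the boundary $\partial K$. Thus $D_1(K)$ consists of the directions of the segments in $\partial K$. In response to a question of Klee, McMinn \cite{McM} proved that for $d=3$ the set $D_1(K)$ can be covered by countably many Lipschitz curves (see also Besicovitch \cite{Bes}). In arbitrary dimension, Ewald, Larman and Rogers \cite{ELR} showed that
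\begin{equation}\label{elr}
D_r(K)\ \text{ has $\sigma$-finite Hausdorff measure of dimension }\ r(d-r-1).
\end{equation}
We refer to \cite[Section 2.3]{S14} for an account of this theorem and its uses.

Statement \eqref{elr} bounds the size of $D_r(K)$, whereas McMinn's theorem provides a parametrization. Following Federer \cite[3.2.14]{Fed}, we call a set \emph{$m$-rectifiable} if it is a Lipschitz image of a bounded subset of $\R^m$, and \emph{countably $m$-rectifiable} if it is a countable union of such sets. No exceptional null set is allowed. This is the property which the normal bundle of a convex body has, and it is preserved by Cartesian products. The question is then whether
\begin{equation}\label{question}
D_r(K)\ \text{ is countably $r(d-r-1)$-rectifiable.}
\end{equation}

Pavlica and Zaj\'\i\v cek \cite{PZ} proved that the directions of the $(d-2)$-dimensional balls in $\partial K$ which lie in no facet form a countably $1$-rectifiable set, which gives \eqref{question} for $r=d-2$. They also related $D_1(K)$ to the tangent hyperplanes of differences of convex functions (d.c.\ functions). Pokorn\'y and Rataj \cite[Problem 10.1]{PR} asked whether the unit normal bundle of a nondegenerate d.c.\ aura is rectifiable. They pointed out that a positive answer would solve the long-standing problem of the rectifiability of $D_1(K)$. Fu, Pokorn\'y and Rataj \cite{FPR} then proved $\sigma$-finiteness of the Minkowski content in both situations, which was enough for the kinematic formula.

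Our goal is to decide \eqref{question} for all $d$ and $r$. The answer is negative for $r=1$ and $d\ge4$, and positive in all other cases. Rectifiability up to a null set is a weaker property, and it is not the subject of this paper.

We take the setting of Section \ref{3} from the work of Hug, Rataj and Weil \cite{HRW} on mixed volumes. Following Schneider \cite{S94}, they regard a Minkowski sum $K_0+\dots+K_r$ as a projection of $K_0\times\dots\times K_r$, and in this way they localize its volume on the product
\[
\nor(K_0)\times\dots\times\nor(K_r)
\]
of the normal bundles. Their kernel is singular on the diagonal, where all normal vectors coincide, and assumptions of general position keep this singularity under control. For us, the diagonal is the object of interest. If the $K_l$ are parallel sections of $K$, as in \cite{ELR}, then it parametrizes flat pieces of $\partial K$, and no general position is available. We use the volume of the sum to bound the size of the diagonal. The scaling in the counterexample resembles the degrees of homogeneity in \cite{HRW}. A mixed volume is linear in a body which contributes only one principal direction. Hence a perturbation of size $\theta$ can produce $n$-dimensional area of order $\theta$, where a Lipschitz map with constant $\theta$ produces only $\theta^n$.

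Section \ref{2} contains notation and auxiliary results. In Section \ref{3} we prove the estimate for the diagonal. It is applied in Section \ref{4} to improve \eqref{elr} outside the facets and to obtain \eqref{question} for $r\ge2$. The main result, the counterexample for segments, is stated and proved in Section \ref{5}. Section \ref{6} gives the consequence for the problem of Pokorn\'y and Rataj.

\section{Basic facts}\label{2}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean scalar product and norm, $B^m$ for the unit ball of $\R^m$, $\kappa_m$ for its volume, $|A|$ for Lebesgue measure and $\Ha^s$ for Hausdorff measure. The Grassmannian $G(d,r)$ carries an invariant Riemannian metric. A \emph{support set} of a convex body $K\subset\R^d$ is its intersection with a supporting hyperplane, and a \emph{facet} is a support set of dimension $d-1$. There are at most countably many facets. The second derivative of a function $\Phi$ in direction $v$ is denoted by $D^2\Phi[v]$.

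If $C\subset\R^m$ is a convex body with centroid $c$, then $c-C\subset m(C-c)$ (see \cite[Section 2.3]{S14}). Consequently,
\begin{equation}\label{centroid}
C-C\subset(m+1)(C-c)\qquad\text{and}\qquad \max_C\ell\le(m+1)\,\ell(c)
\end{equation}
for every affine function $\ell$ which is nonnegative on $C$.

For a convex function $g:\R^m\to\R$ with conjugate $g^*$, we put
\[
e_g(x,p):=g(x)+g^*(p)-\langle x,p\rangle\in[0,\infty].
\]
This is convex in $p$, and it vanishes precisely if $p$ belongs to the subdifferential $\partial g(x)$. If $u=\sum_l g_l$ is a finite sum of such functions, then $\partial u(x)=\sum_l\partial g_l(x)$ and
\begin{equation}\label{defect}
e_u\Big(x,\sum_l p_l\Big)\le\sum_l e_{g_l}(x,p_l),
\end{equation}
because $u^*(\sum_l p_l)\le\sum_l g_l^*(p_l)$. If there is a point $x'$ with $p_l\in\partial g_l(x')$ for all $l$, then all the suprema defining these conjugates are attained at $x'$. In that case \eqref{defect} is an equality for every $x$.

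We shall use the following theorem of Balka and Keleti \cite{BK}.

\begin{Lemma}\label{bk}
Let $A$ and $Z$ be compact metric spaces. If the Hausdorff dimension of $A$ is larger than the upper box dimension of $Z$, then $Z$ is a Lipschitz image of a compact subset of $A$.
\end{Lemma}

Our examples will be constructed as graphs. The next lemma turns them into closed surfaces. Here and later, $\chi:\R\to[0,\infty)$ is a fixed nondecreasing convex function of class $C^\infty$ which vanishes precisely on $(-\infty,-1]$ and satisfies $\chi(0)=1$.

\begin{Lemma}\label{closing}
Let $\Omega\subset\R^{d-1}$ be a bounded open box, let $\Phi\in C^\infty(\Omega)$ be convex, and let $E\subset\Omega$ be nonempty and compact. Then the epigraph of $\Phi$ contains a convex body with interior points whose boundary is of class $C^\infty$ and contains the graph of $\Phi$ over $E$.
\end{Lemma}

\begin{proof}
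Choose finitely many affine functions $\ell_i$ such that $\ell_i\le-1$ on $E$ and $\bigcap_i\{\ell_i\le0\}$ is a compact subset of $\Omega$. With $R:=\max_E\Phi+2$, the function
\[
H(x,s):=\chi(\Phi(x)-s)+\chi(s-R)+\sum_i\chi(\ell_i(x))
\]
is smooth and convex on $\Omega\times\R$. On $K:=\{H\le1\}$ all arguments of $\chi$ are nonpositive, so $K$ is a compact subset of the epigraph. For $x\in E$ we have $H(x,\Phi(x))=1$ and $H(x,\Phi(x)+1)=0$. In particular, $1$ is not the minimum of $H$, and hence it is a regular value.
\end{proof}

\section{Common normals of convex bodies}\label{3}

Let $K_0,\dots,K_r$ be convex bodies in $\R^{m+1}$, $m\ge1$. We represent normal vectors in the form $(x,1)$ with $x\in\R^m$, and we put
\begin{equation}\label{chart}
g_l(x):=\max\{\langle x,p\rangle+s:(p,s)\in K_l\}.
\end{equation}
The support set of $K_l$ with outer normal $(x,1)$ consists of the points $(p,g_l(x)-\langle x,p\rangle)$ with $p\in\partial g_l(x)$. In this chart, $\nor(K_l)$ is therefore the graph of $\partial g_l$. The diagonal of the product of the normal bundles consists of the tuples $(x,p_0,\dots,p_r)$ with $p_l\in\partial g_l(x)$, and addition of the $p_l$ maps it onto the normal bundle of $K_0+\dots+K_r$. We need the differences of the $p_l$, and we estimate them by means of the sum.

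\begin{Theorem}\label{diagonal}
Let $m,r\ge1$, and let $g_0,\dots,g_r:\R^m\to\R$ be convex. Let $\Delta$ be the set of all points
\[
(x,p_1-p_0,\dots,p_r-p_0)
\]
such that $x\in[-1,1]^m$, $p_l\in\partial g_l(x)$ for all $l$, and $\dim\sum_l\partial g_l(x)<m$. Then there is a constant $c$ such that, for each $\delta\in(0,1]$, the set $\Delta$ can be covered by $c\,\delta^{-r(m-1)-1}$ sets of diameter at most $c\delta$.
\end{Theorem}

\begin{proof}
We denote by $c$ constants which do not depend on $\delta$. Put $g_{r+1}(x):=\|x\|^2/2$ and $u:=g_0+\dots+g_{r+1}$. Let $E$ be the set of all $x\in[-1,1]^m$ with $\dim\partial u(x)<m$. For $x\in E$ and $t>0$ we consider the convex body
\[
C(x,t):=\{p\in\R^m:e_u(x,p)\le t\}.
\]
Its points satisfy $\langle p,z\rangle\le u(x+z)-u(x)+t$ for all $z$. Hence all the sets $C(x,t)$ with $t\le1$ lie in one ball $RB^m$.

Since $e_{g_{r+1}}(x,p)=\|x-p\|^2/2$, inequality \eqref{defect} shows that $C(x,t)$ contains a ball of radius $\sqrt{2t}$. The inradius of $C(x,t)$ is concave in $t$, and therefore continuous for $t>0$. It tends to zero as $t\searrow0$, because $C(x,t)$ decreases to $\partial u(x)$, which has no interior points. Thus we can choose $t(x)\in(0,\delta^2/2]$ such that
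\[
C(x):=C(x,t(x))\quad\text{has inradius }\delta .
\]
By the \emph{core} of $C(x)$ we mean its image under the homothety with ratio $1/2$ about its centroid.

We select points $x_1,x_2,\ldots\in E$ as follows. At each step we consider those $x\in E$ whose core is disjoint from all cores selected so far, and we choose one for which $t(x)$ is at least half of the supremum over these points. Each core has volume at least $\kappa_m(\delta/2)^m$, so the procedure terminates. With $t_i:=t(x_i)$ and $C_i:=C(x_i)$, we have
\begin{equation}\label{budget}
\sum_i|C_i|\le2^m|RB^m|.
\end{equation}

Let $x\in E$, and let $i$ be the first index for which the cores of $C(x)$ and $C_i$ have a common point $q$. Then $t(x)\le2t_i$. We say that $x$ \emph{belongs to} $i$, and we claim that
\begin{equation}\label{engulf}
C(x)\subset C(x_i,\Lambda t_i),\qquad\Lambda:=6(m+1).
\end{equation}
In fact, $\ell:=e_u(x_i,\cdot)-e_u(x,\cdot)+t(x)$ is an affine function, and $0\le e_u(x_i,\cdot)\le\ell$ on $C(x)$. Moreover, $\ell(q)\le t_i+t(x)\le3t_i$. As $q$ is the midpoint between the centroid and some point of $C(x)$, the value of $\ell$ at the centroid is at most $6t_i$. Now \eqref{engulf} follows from \eqref{centroid}.

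Next we pass from the sum to the summands. Let $x$ belong to $i$, and let $p_l\in\partial g_l(x)$ for $l=0,\dots,r+1$. Then $\sum_lp_l\in C(x)$. By \eqref{engulf} and the equality case of \eqref{defect},
\[
e_{g_l}(x_i,p_l)\le\Lambda t_i,\qquad l=0,\dots,r+1.
\]
For $l=r+1$ this gives $\|x-x_i\|^2\le\Lambda\delta^2$. To treat the other indices, we fix $p_{l,i}\in\partial g_l(x_i)$ and put $s_i:=\sum_{l=0}^{r+1}p_{l,i}$. Then $e_u(x_i,s_i)=0$, and \eqref{defect} yields $e_u(x_i,s_i+p_l-p_{l,i})\le\Lambda t_i$. By convexity, $p_l-p_{l,i}\in\Lambda(C_i-s_i)$, and therefore
\begin{equation}\label{differences}
p_l-p_0\in p_{l,i}-p_{0,i}+\Lambda(C_i-C_i),\qquad l=1,\dots,r.
\end{equation}

Since $C_i$ contains a ball of radius $\delta$, the $\delta$-neighbourhood of the right-hand side of \eqref{differences} has volume at most $c|C_i|$, by \eqref{centroid}. Hence this set is covered by $c|C_i|\delta^{-m}$ balls of radius $\delta$. Altogether, $\Delta$ is covered by $c\sum_i(|C_i|\delta^{-m})^r$ sets of diameter at most $c\delta$. The volume of a convex body is at most the product of its inradius and its surface area, so that $|C_i|\le c\delta$. Using \eqref{budget}, we get
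\[
\sum_i\big(|C_i|\delta^{-m}\big)^r\le c\,\delta^{(1-m)(r-1)}\,\delta^{-m}\sum_i|C_i|\le c\,\delta^{-r(m-1)-1},
\]
as required.
\end{proof}

\noindent{\bf Remarks.}
(a) The argument for \eqref{engulf} is of the kind used for Macbeath regions in the cap covering theorem of \cite{ELR}. Here we prescribe the inradius of $C(x)$, and we allow the heights $t(x)$ to be of entirely different orders of magnitude.

(b) In general position the diagonal has dimension at most $m$. Indeed, the product of the graphs of the $\partial g_l$ is a Lipschitz manifold of dimension $m(r+1)$. By \cite[2.10.25]{Fed}, its subset defined by $x_l-x_0=z_l$, $l=1,\dots,r$, has locally finite $\Ha^m$ measure for almost all $(z_1,\dots,z_r)$. Theorem \ref{diagonal} concerns the single value $z=0$. Its exponent cannot be lowered, as the next section shows.

\section{Directions of balls}\label{4}

Let $D_r^*(K)\subset D_r(K)$ be the set of directions of those $r$-dimensional balls in $\partial K$ which are not contained in a facet of $K$. A single facet contributes a copy of $G(d-1,r)$ to $D_r(K)$, and this has dimension $r(d-r-1)$. For $r\ge2$, facets turn out to be the only reason for the exponent in \eqref{elr}.

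\begin{Theorem}\label{balls}
Let $1\le r\le d-2$ and $\sigma:=r(d-r-2)+1$.
\begin{enumerate}
\item[{\rm (a)}] For every convex body $K\subset\R^d$ with interior points, $D_r^*(K)$ is a countable union of sets which have finite $\Ha^\sigma$ measure and upper box dimension at most $\sigma$.
\item[{\rm (b)}] There is a convex body of class $C^\infty$ for which the directions of the $r$-dimensional support sets form a set of Hausdorff dimension $\sigma$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We put $m:=d-r-1$, so that $\sigma=r(m-1)+1$.

(a) Let $L\in D_r^*(K)$, and let $A\subset\partial K$ be a corresponding ball. It lies in a support set $F$ with $\dim F\le d-2$. Let $w$ be an outer normal vector defining $F$. We write $\R^d=\R^r\times\R^m\times\R$. After a permutation of the coordinates, $L$ projects isomorphically onto $\R^r$. Since $w\perp L$, the last $m+1$ coordinates of $w$ are not all zero. After a further permutation, a reflection and a rescaling of $w$, they have the form $(x,1)$ with $x\in[-1,1]^m$.

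We choose affinely independent rational points $a_0,\dots,a_r$ in the projection of $A$ to $\R^r$. Put $K_l:=\{(p,s):(a_l,p,s)\in K\}$, and define $g_l$ by \eqref{chart}. Only countably many systems $(a_l,g_l)_{l=0}^r$ arise in this way, so we may fix one of them.

The direction space of $F$ projects onto $\R^r$, and the kernel of this projection has dimension at most $m-1$. All sections of $F$ over the points $a_l$ are parallel to this kernel. Hence $\dim\sum_l\partial g_l(x)<m$. The point of $A$ over $a_l$ is $(a_l,p_l,g_l(x)-\langle x,p_l\rangle)$ for some $p_l\in\partial g_l(x)$. With $y_l:=p_l-p_0$, the subspace $L$ is thus spanned by the vectors
\[
\big(a_l-a_0,\ y_l,\ g_l(x)-g_0(x)-\langle x,y_l\rangle\big),\qquad l=1,\dots,r.
\]
This expresses $L$ as a Lipschitz function of the point $(x,y_1,\dots,y_r)$ of the bounded set $\Delta$. Theorem \ref{diagonal} gives the assertion.

(b) Put $q:=r(m-1)$. We first need a continuous map $B:\R\to\R^q$ whose graph over $[0,1]$ has Hausdorff dimension $q+1=\sigma$. For $q=0$ there is nothing to do. Otherwise, consider the compact set of all numbers in $[0,1]$ whose binary digits at the places $3l^2+1$ and $3l^2+2$ are $0$ and $1$, respectively, for every $l\ge1$. On this set the digits are continuous functions. We distribute the digits at the places $3l^2$ cyclically over $q$ binary expansions. This defines a continuous map onto $[0,1]^q$, which we extend continuously to $\R$. Its fibres have Hausdorff dimension one, since only a set of places of density zero is prescribed. By \cite[2.10.25]{Fed}, the graph has dimension $q+1$.

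We regard $B(\zeta)$ as a linear map from $\R^r$ to $\R^{m-1}$. On $\R^{d-1}=\R\times\R^{m-1}\times\R^r$ we use coordinates $(\xi,y,t)$, and we put $\zeta:=\xi/t_1$ for $t_1>0$. Let
\[
E:=\{(\zeta t_1,B(\zeta)t,t):\zeta\in[0,1],\ t\in[1,2]^r\},
\]
and let $\Omega\supset E$ be a bounded open box with closure in $\{t_1>0\}$. Define $P:=\|y-B(\zeta)t\|^2$. We choose smooth maps $B_j$ and numbers $\eta_j>0$ such that
\[
P_j:=\|y-B_j(\zeta)t\|^2+\eta_j\|t\|^2\qquad\text{satisfies}\qquad|P_j-P|\le1/j\ \text{ on }\overline\Omega .
\]
Then $\Phi_j:=\chi(P_j-1-1/j)$ vanishes where $P=0$, and it is positive where $P>2/j$.

On each hyperplane $\zeta=\text{const}$, the function $P_j$ is a positive definite quadratic form in $(y,t)$. Hence $D^2P_j[v]>0$ if $v\ne0$ and $v_\xi=\zeta v_{t_1}$. These are precisely the nonzero vectors at which the nonnegative form
\[
D^2(\xi^2/t_1)[v]=2t_1^{-1}(v_\xi-\zeta v_{t_1})^2
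\]
vanishes. By compactness, $D^2P_j$ is bounded from below on $\overline\Omega$ by a constant multiple of this form. As $\chi',\chi''\ge0$, there is a $c_j>0$ with $D^2\Phi_j\ge-c_jD^2(\xi^2/t_1)$ on $\overline\Omega$. If the numbers $\ve_j>0$ are small enough, it follows that
\[
\Phi:=\xi^2/t_1+\sum_{j\ge1}\ve_j\Phi_j
\]
is convex and of class $C^\infty$ on $\Omega$. Let $K$ be the body given by Lemma \ref{closing}.

For $\zeta_0\in[0,1]$ we have
\[
\Phi-(2\zeta_0\xi-\zeta_0^2t_1)=t_1^{-1}(\xi-\zeta_0t_1)^2+\sum_j\ve_j\Phi_j\ge0,
\]
with equality if and only if $\xi=\zeta_0t_1$ and $y=B(\zeta_0)t$. Thus $K$ has a support set of dimension exactly $r$ with direction $\{(\zeta_0t_1,B(\zeta_0)t,t,\zeta_0^2t_1):t\in\R^r\}$. These directions form a bi-Lipschitz copy of the graph of $B$ over $[0,1]$. The matching upper bound is given by (a).
\end{proof}

\begin{Corollary}\label{positive}
If $2\le r\le d-2$, then $D_r(K)$ is countably $r(d-r-1)$-rectifiable for every convex body $K\subset\R^d$ with interior points.
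\end{Corollary}

\begin{proof}
The facets contribute countably many smooth manifolds of dimension $r(d-r-1)$. Since $\sigma<r(d-r-1)$, Lemma \ref{bk} applies to a cube of dimension $r(d-r-1)$ and to the closure of each of the sets in Theorem \ref{balls} (a).
\end{proof}

\noindent{\bf Remark.} For $r=1$ and $r=d-2$, the values $\sigma=d-2$ and $\sigma=1$ are those of \cite{ELR} and \cite{PZ}. In both cases $\sigma=d-r-1$, which is also the number of parameters that one expects for a family of $r$-dimensional faces. Theorem \ref{balls} (b) shows that this count is too small whenever $2\le r\le d-3$.

\section{Directions of segments}\label{5}

For $r=1$ the two exponents agree, so Lemma \ref{bk} is not applicable. We now show that \eqref{question} is false in this case.

\begin{Theorem}\label{main}
For every $d\ge4$ there is a convex body $K\subset\R^d$ with boundary of class $C^\infty$ such that $D_1(K)$ is not countably $(d-2)$-rectifiable. More precisely, there is a probability measure on a compact subset of $D_1(K)$ for which every $(d-2)$-rectifiable subset of $G(d,1)$ is a null set.
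\end{Theorem}

The obstruction is provided by the following lemma. A series of the same type occurs, with diameters in place of distances, in a sufficient condition for rectifiability due to Badger and Schul \cite{BS}. They report that Alberti and Cs\"ornyei proved, in unpublished work, that a certain Cantor set in $\R^3$ with a divergent series lies in no Lipschitz image of $\R^2$ (see \cite[Remarks 1.7 and 1.8]{BS}). So the phenomenon is known for general sets, and our task is to realize it on a convex surface. We prove the version which we need by means of the Brunn--Minkowski inequality.

\begin{Lemma}\label{obstruction}
Let $Z$ be a compact subset of a Euclidean space, and let $\mu$ be a probability measure on $Z$. For $j\ge1$, let $\cZ_j$ be a partition of $Z$ into $N_j$ compact sets of measure $1/N_j$ with mutual distances at least $s_j>0$. Suppose that $\cZ_{j+1}$ refines $\cZ_j$, that $s_{j+1}\le s_j/2$, and that
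\begin{equation}\label{series}
\sum_{j\ge1}N_j^{1/n}s_j=\infty .
\end{equation}
Then every $n$-rectifiable set is a null set for $\mu$.
\end{Lemma}

\begin{proof}
After extending and rescaling, it suffices to consider $F(A)$, where $A\subset\R^n$ is compact and $F$ is $1$-Lipschitz on $A$. For $S\in\cZ_j$, we put $\pi(S):=\mu(S\cap F(A))$ and denote by $U(S)$ the open $(s_j/2)$-neighbourhood of $F^{-1}(S)$ in $\R^n$. For fixed $j$, the sets $U(S)$ are pairwise disjoint. We fix $J$ and claim that
\begin{equation}\label{induction}
|U(S)|\ge a_j^n\,\pi(S),\qquad a_j:=\frac{\kappa_n^{1/n}}4\sum_{i=j}^JN_i^{1/n}s_i,
\end{equation}
for $S\in\cZ_j$ and $j\le J+1$.

This is trivial for $j=J+1$, and also if $\pi(S)=0$. Suppose that it holds for $j+1$, and let $S\in\cZ_j$ with $\pi(S)>0$. The union $W$ of the sets $U(S')$ with $S'\in\cZ_{j+1}$ and $S'\subset S$ is nonempty, and $|W|\ge a_{j+1}^n\pi(S)$. Furthermore, $W+\frac14s_jB^n\subset U(S)$. The Brunn--Minkowski inequality and $N_j\pi(S)\le1$ give
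\[
|U(S)|^{1/n}\ge a_{j+1}\,\pi(S)^{1/n}+\tfrac14\kappa_n^{1/n}s_j\ge a_j\,\pi(S)^{1/n}.
\]
This proves \eqref{induction}. Its left-hand side is finite and independent of $J$. Letting $J\to\infty$, we conclude from \eqref{series} that $\pi(S)=0$ for all $S\in\cZ_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n:=d-2\ge2$. On $\R^{d-1}$ we use coordinates $(\xi,y,t)\in\R^{n-1}\times\R\times\R$, and we write $\zeta:=\xi/t$ for $t>0$. Put $\theta_j:=(j+1)^{-2}$ for $j\ge1$. We will need that
\begin{equation}\label{theta}
\prod_{j\ge1}(1-\theta_j)=\frac12\qquad\text{and}\qquad\sum_{j\ge1}\theta_j^{1/n}=\infty .
\end{equation}

\emph{The construction.}
We define recursively a finite family $\cI_j$ of disjoint congruent compact intervals, a finite family $\cQ_j$ of disjoint congruent compact cubes in $\R^{n-1}$, a number $\delta_j>0$, and a smooth function $B_j$ on $\R^{n-1}$ which is constant outside a compact set. We start with $\cI_0:=\{[0,1]\}$, $\cQ_0:=\{[0,1]^{n-1}\}$, $\delta_0:=1$ and $B_0:=0$. For $j\ge1$, the following choices are made in the given order.

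\smallskip
(i) We divide each interval of $\cI_{j-1}$ into at least two cells of a common length $l_j$, which is so small that
\begin{equation}\label{lambda}
\lambda_j:=\theta_jl_j/16\le\delta_{j-1}/100 .
\end{equation}
For a cell $[b,b+l_j]$ we put
\[
I:=[b,b+(1-\theta_j)l_j],\qquad I^+:=I+[0,8\lambda_j]=[b,b+(1-\theta_j/2)l_j].
\]
The intervals $I$ form the family $\cI_j$. The intervals $I^+$ are pairwise disjoint.

(ii) We choose a convex function $\phi_j\in C^\infty(\R)$ with $|\phi_j'|\le1$ such that $\phi_j''$ vanishes precisely on the union of the intervals $I^+$. On these intervals $\phi_j'$ takes pairwise different constant values. Let $\gamma_j>0$ be the least distance between two of these values. Put
\[
\Phi_j(\xi,y,t):=\phi_j\big(y-tB_{j-1}(\xi/t)\big),\qquad t>0.
\]
We choose $\ve_j\in(0,2^{-j}]$ such that
\begin{equation}\label{eps}
\ve_j\,|D^2B_{j-1}[v]|\le2^{-j}\|v\|^2\quad\text{on }\R^{n-1}\text{ for all }v,
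\end{equation}
and such that all partial derivatives of $\ve_j\Phi_j$ of orders $0,\dots,j$ are bounded by $2^{-j}$ on $\{\|\xi\|\le j,\ |y|\le j,\ 1/j\le t\le j\}$.

(iii) We choose an integer $k_j\ge2$ so large that $k_j^{1-n}\le\ve_j\gamma_j$ and that
\[
\delta_j:=\lambda_jk_j^{1-n}
\]
does not exceed the side length of the cubes of $\cQ_{j-1}$. Then we can divide each of these cubes into cubical cells of a common side length $w_j$ with
\begin{equation}\label{side}
\frac{\delta_j}{k_j-1}\le w_j\le\frac{2\delta_j}{k_j-1}\le\frac{4\delta_j}{k_j}.
\end{equation}
The family $\cQ_j$ is obtained by shrinking each cell about its centre by the factor $1-\theta_j$.

(iv) The cells of a cube of $\cQ_{j-1}$ are indexed in the natural way by integer vectors. We colour them by the residue classes of these vectors modulo $k_j$, and we number the colours $0,\dots,k_j^{n-1}-1$. Let $\beta_j:\R^{n-1}\to[1,2]$ be smooth, constant outside a compact set, and equal to $1+\nu k_j^{1-n}$ on each cube of $\cQ_j$ of colour $\nu$. Finally, put $B_j:=B_{j-1}+\lambda_j\beta_j$.

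\smallskip
Let $X\subset\R^{n-1}$ and $Y\subset\R$ be the Cantor sets determined by the families $\cQ_j$ and $\cI_j$, respectively. Since $\lambda_{j+1}\le\delta_j/100\le\lambda_j/2$, the series $B:=\sum_j\lambda_j\beta_j$ converges uniformly, and
\begin{equation}\label{tail}
0\le B-B_{j-1}\le4\lambda_j .
\end{equation}

\emph{Convexity.}
By (ii), the function
\[
\Phi(\xi,y,t):=\frac{\|\xi\|^2}t+\sum_{j\ge1}\ve_j\Phi_j(\xi,y,t)
\]
is of class $C^\infty$ on $\{t>0\}$. If $b$ is a smooth function on $\R^{n-1}$, then the second derivative of $t\,b(\xi/t)$ in direction $v=(v_\xi,v_y,v_t)$ equals $t^{-1}D^2b(\zeta)[v_\xi-v_t\zeta]$. Writing $y_j:=y-tB_{j-1}(\xi/t)$, we therefore have
\[
D^2\Phi_j[v]=\phi_j''(y_j)\,(\partial_vy_j)^2-\phi_j'(y_j)\,t^{-1}D^2B_{j-1}(\zeta)[v_\xi-v_t\zeta].
\]
The term $\|\xi\|^2/t$ contributes $2t^{-1}\|v_\xi-v_t\zeta\|^2$. In view of \eqref{eps},
\begin{equation}\label{hessian}
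D^2\Phi[v]\ge t^{-1}\|v_\xi-v_t\zeta\|^2+\sum_{j\ge1}\ve_j\,\phi_j''(y_j)\,(\partial_vy_j)^2\ge0 .
\end{equation}
Thus $\Phi$ is convex.

\emph{The segments.}
For $\omega=(\zeta,a)\in X\times Y$ we consider the segment
\begin{equation}\label{segment}
T_\omega:=\{(t\zeta,\ a+tB(\zeta),\ t):1\le t\le2\}.
\end{equation}
Let $I\in\cI_j$ contain $a$. By \eqref{tail}, the argument $y_j=a+t(B-B_{j-1})(\zeta)$ stays in $I^+$ along $T_\omega$. On $I^+$ the function $\phi_j$ is affine with slope $\phi_j'(a)$. Hence $\Phi$ is affine on $T_\omega$. Its derivative with respect to $t$ along the segment is $\|\zeta\|^2+S(\omega)$, where
\[
S(\omega):=\sum_{j\ge1}\ve_j\phi_j'(a)\,(B-B_{j-1})(\zeta)=\sum_{i\ge1}\lambda_i\beta_i(\zeta)\alpha_i(a),\qquad\alpha_i(a):=\sum_{j=1}^i\ve_j\phi_j'(a).
\]
We note that $|\alpha_i|\le1$ and that $\alpha_i$ is constant on each interval of $\cI_i$.

We apply Lemma \ref{closing} with $E:=\bigcup_\omega T_\omega$ and a box in $\{t>0\}$. This yields a convex body $K$ of class $C^\infty$ whose boundary contains segments parallel to all the vectors $(\zeta,B(\zeta),1,\|\zeta\|^2+S(\omega))$. Define
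\[
z(\omega):=(\zeta,B(\zeta),S(\omega))\in\R^{n+1},\qquad Z:=z(X\times Y).
\]
The map which sends $(\zeta,b,s)$ to the line spanned by $(\zeta,b,1,\|\zeta\|^2+s)$ is a diffeomorphism of $\R^{n+1}$ onto an open subset of $G(d,1)$. It is bi-Lipschitz on the compact set $Z$ and maps $Z$ into $D_1(K)$. It is therefore sufficient to verify the assumptions of Lemma \ref{obstruction} for $Z$.

\emph{Separation.}
We call the sets $(Q\times I)\cap(X\times Y)$ with $Q\in\cQ_j$ and $I\in\cI_j$ the \emph{blocks of order $j$}. We claim that
\begin{equation}\label{separation}
\|z(\omega)-z(\omega')\|\ge\delta_j/2
\end{equation}
whenever $\omega=(\zeta,a)$ and $\omega'=(\zeta',a')$ lie in different blocks of order $j$. As the $\delta_j$ decrease, we may assume that both points lie in the same block of order $j-1$.

Let $z_j$ be obtained from $z$ by keeping only the terms with $i\le j$ in $\sum_i\lambda_i\beta_i$ and $\sum_i\lambda_i\beta_i\alpha_i$. By \eqref{lambda},
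\begin{equation}\label{truncation}
\|z-z_j\|\le3\sum_{i>j}\lambda_i\le6\lambda_{j+1}\le\delta_j/4 .
\end{equation}
The terms with $i<j$ are the same at $\omega$ and $\omega'$. With $\beta:=\beta_j(\zeta)$ and $\beta':=\beta_j(\zeta')$, we get
\[
z_j(\omega)-z_j(\omega')=\Big(\zeta-\zeta',\ \lambda_j(\beta-\beta'),\ \lambda_j\big(\beta\alpha_j(a)-\beta'\alpha_j(a')\big)\Big).
\]
There are three cases.
\begin{enumerate}
\item If $\beta\ne\beta'$, then the second component has modulus at least $\lambda_jk_j^{1-n}=\delta_j$.
\item If $\beta=\beta'$ and $\zeta,\zeta'$ lie in different cubes of $\cQ_j$, then these cubes have the same colour. Their indices differ by at least $k_j$ in some coordinate, and so $\|\zeta-\zeta'\|\ge(k_j-1)w_j\ge\delta_j$.
\item If $\beta=\beta'$ and $a,a'$ lie in different intervals of $\cI_j$, then the third component has modulus $\lambda_j\beta\ve_j|\phi_j'(a)-\phi_j'(a')|\ge\lambda_j\ve_j\gamma_j\ge\delta_j$.
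\end{enumerate}
Together with \eqref{truncation}, this proves \eqref{separation}.

\emph{Conclusion.}
Let $N_j:=\#\cQ_j\cdot\#\cI_j$. The images under $z$ of the blocks of order $j$ form a partition $\cZ_j$ of $Z$ into $N_j$ compact sets. Their mutual distances are at least $s_j:=\delta_j/2$, and $s_{j+1}\le s_j/2$. All blocks of one order are subdivided in the same way, so there is a probability measure $\mu$ on $Z$ which gives mass $1/N_j$ to each member of $\cZ_j$, for every $j$.

By construction and by \eqref{theta},
\[
\tfrac12\le\#\cI_j\cdot l_j\le1,\qquad2^{1-n}\le\#\cQ_j\cdot w_j^{n-1}\le1 .
\]
Using \eqref{side} and $k_j^{n-1}\delta_j=\lambda_j$, we arrive at
\[
N_j\delta_j^n\ge\Big(\frac{k_j}{8\delta_j}\Big)^{n-1}\frac{\delta_j^n}{2l_j}=\frac{\lambda_j}{2\cdot8^{n-1}\,l_j}=\frac{\theta_j}{4\cdot8^n}.
\]
Hence \eqref{series} follows from \eqref{theta}, and Lemma \ref{obstruction} completes the proof.
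\end{proof}

McMinn's theorem, Corollary \ref{positive} and Theorem \ref{main} together decide \eqref{question}.

\begin{Corollary}
Let $1\le r\le d-2$. The set $D_r(K)$ is countably $r(d-r-1)$-rectifiable for all convex bodies $K\subset\R^d$ with interior points if and only if $r\ge2$ or $d=3$.
\end{Corollary}

\noindent{\bf Remarks.}
(a) The failure concerns the Lipschitz exponent only. For $0<\alpha<1$, the cube $[0,1]^{d-2}$ with the metric $\|x-x'\|^\alpha$ has Hausdorff dimension larger than $d-2$. By Lemma \ref{bk} and Theorem \ref{balls} (a), or by \cite{FPR}, the set $D_1(K)$ is always a countable union of $\alpha$-H\"older images of subsets of this cube.

(b) The members of $\cZ_j$ have diameter at most a constant times $\delta_j$, and $N_j\delta_j^n\le\theta_j$. Thus $\Ha^{d-2}(Z)=0$, and the example does not contradict rectifiability up to a null set.

\section{Normal bundles of WDC sets}\label{6}

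We recall some notions from \cite{PR,FPR}. In this section, $\partial G$ denotes the Clarke subdifferential. A d.c.\ function $G\ge0$ is a \emph{nondegenerate aura} for the compact set $A=G^{-1}(0)$ if, for some $\ve>0$, all $v\in\partial G(x)$ with $0<G(x)<\ve$ satisfy $\|v\|\ge\ve$. A set with such an aura is called a \emph{WDC set}. The unit normal bundle of the aura is
\[
\nor_\ve G:=\{(x,v/\|v\|):x\in\partial A,\ v\in\partial G(x),\ \|v\|\ge\ve\}.
\]

\begin{Theorem}\label{wdc}
Let $n\ge2$.
\begin{enumerate}
\item[{\rm (a)}] There are convex functions $g_1,g_2\in C^1(\R^n)$ such that the graph of the gradient of $g_2-g_1$ is not countably $n$-rectifiable.
\item[{\rm (b)}] There is a compact WDC set in $\R^{n+1}$ with a nondegenerate aura $G$ such that $\nor_\ve G$ is not countably $n$-rectifiable, for any $\ve\in(0,1]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We keep the notation of the proof of Theorem \ref{main} and write $p=(\xi,y)\in\R^n$.

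(a) For fixed $t$, the function $\Phi(\cdot,t)$ is strictly convex. Indeed, by \eqref{hessian} a segment on which it is affine must be parallel to the $y$-axis. Then each $\phi_j''$ vanishes on an interval of the same length. This length is at most $l_j$ for all $j$, and hence it is zero.

Let $P\subset\R^n$ be a closed ball which contains the points $p_t(\omega):=(t\zeta,a+tB(\zeta))$ for all $\omega\in X\times Y$ and $t\in\{1,2\}$. We put
\[
g_t(x):=\max_{p\in P}\big(\langle x,p\rangle-\Phi(p,t)\big),\qquad t=1,2,
\]
and $f:=g_2-g_1$. The maximum is attained at exactly one point. So $g_t$ is a convex Lipschitz function of class $C^1$, and this point is its gradient.

Since $\Phi$ is convex and differentiable, and affine on $T_\omega$, its gradient is constant on $T_\omega$. Let $x(\omega)$ be the component of this gradient with respect to $p$. For $x=x(\omega)$ we then have $\nabla g_t(x)=p_t(\omega)$, and therefore
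\[
\nabla f(x)=(\zeta,B(\zeta)),\qquad\langle x,\nabla f(x)\rangle-f(x)=\|\zeta\|^2+S(\omega).
\]
The set $E:=\{x(\omega):\omega\in X\times Y\}$ is compact, and $f$ is Lipschitz. These equations show that $Z$ is a Lipschitz image of the graph of $\nabla f$ over $E$. Hence this graph is not countably $n$-rectifiable.

(b) Let $\Lambda$ be larger than the Lipschitz constant of $f$, and choose $R$ such that $f(x)<R-\Lambda\|x\|$ on $E\cup\{0\}$. The function
\[
G(x,s):=\max\{0,\ f(x)-s,\ s+\Lambda\|x\|-R\}
\]
is d.c., and its zero set $A$ is compact. Suppose that $G(x,s)>0$. If $x\ne0$, then each element of $\partial G(x,s)$ is a convex combination of $(\nabla f(x),-1)$ and $(\Lambda x/\|x\|,1)$. By the choice of $\Lambda$, these combinations are uniformly bounded away from zero. If $x=0$, then only one term attains the maximum, and the last coordinate of each subgradient is $\pm1$. Thus $G$ is a nondegenerate aura.

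For $x\in E$, we have $G=\max\{0,f-s\}$ near the boundary point $(x,f(x))$ of $A$. Hence $(\nabla f(x),-1)\in\partial G(x,f(x))$. It follows that $\nor_\ve G$ contains a bi-Lipschitz copy of the graph of $\nabla f$ over $E$, and the proof of (a) gives the assertion.
\end{proof}

\end{document}
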